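\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\BB}{\boldsymbol{B}}
\newcommand{\GG}{\boldsymbol{g}}
\newcommand{\hh}{\boldsymbol{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Grad}{\nabla}
\newcommand{\Div}{\nabla \cdot}
\newcommand{\Laplace}{\Delta}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\inner}[2]{\langle #1 , #2 \rangle}
\newcommand{\jb}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

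\title[A short proof of local existence for non-resistive MHD]{Local existence for the non-resistive MHD equations without fractional commutator estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Fefferman, McCormick, Robinson \& Rodrigo (J.\ Funct.\ Anal.\ \textbf{267}(4), 1035--1056, 2014) that the viscous, non-resistive magnetohydrodynamics (MHD) equations on $\R^{n}$ have a unique local solution in $H^{s}$ whenever $s > n/2$. Viscosity gives the velocity $s+1$ derivatives, and the interval $(s,s+1]$ contains an integer; at that order the transport equation is controlled by the Leibniz rule. Existence, uniqueness and continuity in time then all come from one contraction mapping.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof of local existence and uniqueness for the magnetohydrodynamics (MHD) equations with a fixed viscosity $\nu > 0$ and no resistivity,
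\begin{subequations}
\label{eqn:MHD}
\begin{align}
\pd_{t} \uu + (\uu \cdot \Grad) \uu - \nu \Laplace \uu + \Grad p_{*} &= (\BB \cdot \Grad) \BB, \label{eqn:MHD-u} \\
\pd_{t} \BB + (\uu \cdot \Grad) \BB &= (\BB \cdot \Grad) \uu, \label{eqn:MHD-B} \\
\Div \uu = \Div \BB &= 0, \label{eqn:MHD-Div}
\end{align}
\end{subequations}
posed on $\R^{n}$. The result is the following theorem, due to \citet{FMRR2014} for $n = 2, 3$.

\begin{thm}
\label{thm:MHD}
Let $n \geq 2$ and $s > n/2$. There is a constant $\delta = \delta(n,s,\nu) > 0$ such that, for any divergence-free initial data $\uu_{0}, \BB_{0} \in H^{s}(\R^{n})$, the system \eqref{eqn:MHD} has exactly one solution with $\uu, \BB \in C([0,T_{*}]; H^{s}(\R^{n}))$, where
\[
T_{*} = \delta \, (1 + \norm{\uu_{0}}_{H^{s}} + \norm{\BB_{0}}_{H^{s}})^{-2}.
\]
Moreover, $\uu \in L^{2}(0,T_{*}; H^{s+1}(\R^{n}))$.
\end{thm}

The original proof rests on a fractional commutator estimate of Kato--Ponce type. This gives uniform bounds for a Fourier truncation of \eqref{eqn:MHD}, and the truncated solutions are shown to be Cauchy in $L^{2}$. That yields convergence only in norms weaker than $H^{s}$. The regularity of the limit is therefore recovered by weak compactness, and the continuity of $\BB$ in time by a further argument involving weak continuity and time reversal.

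Later work has lowered the regularity of the data. \citet{FMRR2017} obtained existence for $\uu_{0} \in H^{s-1+\eps}$ by combining the same commutator estimate with maximal regularity. Using Littlewood--Paley theory, \citet{Li2018} reached $\uu_{0} \in H^{s-1}$, while \citet{CMRR2016} and \citet{LTY2017} treated critical Besov spaces. In the other direction, norm inflation occurs in $H^{n/2-1} \times H^{n/2}$ \citep{CNY2024}, and in $H^{q} \times H^{s}$ for $q < s-1$ \citep{Wang2026}. Our aim is to simplify the proof of Theorem~\ref{thm:MHD}, and we do not pursue these refinements.

The obstacle in any proof is the term $(\uu \cdot \Grad) \BB$, which appears to lose a derivative. To deal with it we regard the stretching term $(\BB \cdot \Grad) \uu$ as a given source $\GG$, so that \eqref{eqn:MHD-B} becomes
\begin{equation}
\label{eqn:Transport}
\pd_{t} \BB + (\uu \cdot \Grad) \BB = \GG, \qquad \BB(0) = \BB_{0}.
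\end{equation}
Viscosity puts $\uu$ in $H^{s+1}$. The stretching term then has just $s$ derivatives, but transport by $\uu$ preserves up to $s+1$ of them. We may therefore estimate the transport operator at the \emph{integer} order $k$ with
\begin{equation}
\label{eqn:k}
s < k \leq s+1.
\end{equation}
Because $k \leq s+1$, the Leibniz rule bounds this operator on $H^{k}$, and interpolation bounds it on $H^{s}$. Because $k > s$, smooth approximations converge in $H^{s}$ itself, so that continuity in time is inherited by their limit. This gives the following linear result.

\begin{thm}
\label{thm:Transport}
Let $n \geq 2$ and $s > n/2$, and let $\uu \in C([0,T]; H^{s}) \cap L^{1}(0,T; H^{s+1})$ be divergence-free. For any $\BB_{0} \in H^{s}$ and $\GG \in L^{1}(0,T; H^{s})$, equation \eqref{eqn:Transport} has a unique solution $\BB \in C([0,T]; H^{s})$, and with $c = c(n,s)$,
\[
\sup_{t \in [0,T]} \norm{\BB(t)}_{H^{s}} \leq c \exp \Big( c \int_{0}^{T} \norm{\uu}_{H^{s+1}} \, \rd t \Big) \Big( \norm{\BB_{0}}_{H^{s}} + \int_{0}^{T} \norm{\GG}_{H^{s}} \, \rd t \Big).
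\]
\end{thm}

We then solve \eqref{eqn:MHD} by a contraction whose unknowns are the stress $\BB \otimes \BB - \uu \otimes \uu$ and the source $\GG$. These need only be integrable in time, and $\uu$ and $\BB$ are continuous because they solve linear equations driven by them. Thus we use no fractional commutators, no Littlewood--Paley theory, no truncation of the nonlinear system and no compactness, and the argument is the same in every dimension.

The individual tools are known; what we contribute is the observation \eqref{eqn:k} and the arrangement of the proof around it. The closest scheme that we know of is that of \citet{LTY2017}. They iterate between the same heat and transport equations, quote Besov space estimates for both, and conclude by compactness and a separate uniqueness argument. Such a splitting was used for viscoelastic fluids by \citet{GS1990}, and \citet{CM2001} studied those fluids in $H^{s}$ with $s > n/2$. Results like Theorem~\ref{thm:Transport} are usually derived from dyadic commutator estimates \citep[Theorems~3.14 and~3.19]{BCD2011}. Interpolating a linear solution operator between integer orders is a classical device; for related composition estimates see \citet{BB1974} and \citet{IKT2013}. Contracting in a weak norm on a ball of a strong norm is the method of \citet{Kato1975}, and taking the forcing as the unknown is familiar from maximal regularity theory.

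We prove Theorem~\ref{thm:Transport} in Section~\ref{sec:Transport} and deduce Theorem~\ref{thm:MHD} in Section~\ref{sec:MHD}. So that nothing need be taken from the works above, Appendix~\ref{app:Sobolev} proves the two textbook lemmas on Sobolev spaces that we use.

\section{Transport estimates}
\label{sec:Transport}

From now on $n \geq 2$ and $s > n/2$, so that $s > 1$ and $H^{s}$ embeds in the bounded continuous functions. The letter $c$ denotes constants depending only on $n$, $s$ and, in Section~\ref{sec:MHD}, on $\nu$. We use the unitary Fourier transform, and set $\jb{\xi} = (1 + |\xi|^{2})^{1/2}$ and $\norm{f}_{H^{r}} = \norm{\jb{\xi}^{r} \hat{f}}_{L^{2}}$. We abbreviate $L^{p}(0,T; X)$ to $L^{p}_{T} X$ and $C([0,T]; X)$ to $C_{T} X$. The two standard lemmas are as follows.

\begin{lemma}
\label{lem:Product}
For $0 \leq a \leq s$,
\[
\norm{fg}_{H^{s}} \leq c \norm{f}_{H^{s}} \norm{g}_{H^{s}} \qquad \text{and} \qquad \norm{fg}_{L^{2}} \leq c \norm{f}_{H^{a}} \norm{g}_{H^{s-a}}.
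\]
\end{lemma}

\begin{lemma}
\label{lem:Interpolation}
Let $k > s$. A linear operator with norm at most $K$ on both $L^{2}$ and $H^{k}$ has norm at most $K$ on $H^{s}$.
\end{lemma}

We also need the basic energy estimate. Let $\uu$ be as in Theorem~\ref{thm:Transport}. Since $\uu$ is bounded and divergence-free, $\inner{(\uu \cdot \Grad) \bb}{\bb}_{L^{2}} = 0$ for every $\bb \in H^{1}$. If $\bb \in C_{T} H^{1}$ satisfies $\pd_{t} \bb + (\uu \cdot \Grad) \bb = \hh \in L^{1}_{T} L^{2}$, then $\pd_{t} \bb \in L^{1}_{T} L^{2}$, so we may pair the equation with $\bb$ to find
\begin{equation}
\label{eqn:Energy}
\norm{\bb(t)}_{L^{2}} \leq \norm{\bb(\tau)}_{L^{2}} + \int_{\tau}^{t} \norm{\hh}_{L^{2}} \, \rd t', \qquad \tau \leq t.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:Transport}]
Uniqueness follows from \eqref{eqn:Energy}. For existence we use characteristics. The field $\uu$ is bounded and continuous, and $\Grad \uu \in L^{1}_{T} L^{\infty}$, so by the Cauchy--Lipschitz theorem exactly one trajectory of $\uu$ passes through $x$ at time $t$. Let $X_{t,\tau}(x)$ be its position at time $\tau$, and put
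\[
S(t,\tau) f = f \circ X_{t,\tau}, \qquad 0 \leq \tau \leq t \leq T.
\]
We claim that, with $K = c \exp ( c \norm{\uu}_{L^{1}_{T} H^{s+1}} )$, every $f \in H^{s}$ satisfies:
\begin{itemize}
\item[(a)] $\norm{S(t,\tau) f}_{H^{s}} \leq K \norm{f}_{H^{s}}$;
\item[(b)] $(t,\tau) \mapsto S(t,\tau) f$ is continuous with values in $H^{s}$;
\item[(c)] $S(t,\tau) f = f - \int_{\tau}^{t} (\uu(t') \cdot \Grad) S(t',\tau) f \, \rd t'$ in $L^{2}$.
\end{itemize}
Granting this, define
\[
\BB(t) = S(t,0) \BB_{0} + \int_{0}^{t} S(t,\tau) \GG(\tau) \, \rd \tau.
\]
By (a), (b) and dominated convergence, $\BB$ lies in $C_{T} H^{s}$ and obeys the stated bound. By (c) and Fubini's theorem, $\BB(t) = \BB_{0} + \int_{0}^{t} [\GG - (\uu \cdot \Grad) \BB] \, \rd t'$, which is \eqref{eqn:Transport}.

To prove the claim, suppose first that $f \in C_{c}^{\infty}$ and that $\uu \in C_{T} H^{m}$ for all $m$. Then $\theta = S(t,\tau) f$ is supported within distance $T \sup |\uu|$ of the support of $f$, all its spatial derivatives are $C^{1}$ in $(t,\tau,x)$, and $\pd_{t} \theta + (\uu \cdot \Grad) \theta = 0$. Hence (b) and (c) hold. Let $k$ be the integer in \eqref{eqn:k}. For $|\alpha| \leq k$ the Leibniz rule gives
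\[
\pd_{t} \pd^{\alpha} \theta + (\uu \cdot \Grad) \pd^{\alpha} \theta = - \sum_{0 \neq \beta \leq \alpha} \binom{\alpha}{\beta} (\pd^{\beta} \uu \cdot \Grad) \pd^{\alpha - \beta} \theta.
\]
In each term $1 \leq |\beta| \leq k \leq s+1$, so Lemma~\ref{lem:Product} applies with $a = s + 1 - |\beta|$:
\[
\norm{(\pd^{\beta} \uu \cdot \Grad) \pd^{\alpha - \beta} \theta}_{L^{2}} \leq c \norm{\pd^{\beta} \uu}_{H^{s+1-|\beta|}} \norm{\Grad \pd^{\alpha - \beta} \theta}_{H^{|\beta|-1}} \leq c \norm{\uu}_{H^{s+1}} \norm{\theta}_{H^{k}}.
\]
Applying \eqref{eqn:Energy} to each $\pd^{\alpha} \theta$, and then Gronwall's inequality to the sum, we obtain
\begin{equation}
\label{eqn:Integer}
\norm{S(t,\tau) f}_{L^{2}} \leq \norm{f}_{L^{2}}, \qquad \norm{S(t,\tau) f}_{H^{k}} \leq K \norm{f}_{H^{k}},
\end{equation}
where $K \geq 1$ has the stated form. These bounds extend by density to all of $L^{2}$ and $H^{k}$, and Lemma~\ref{lem:Interpolation} gives (a).

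Now let $\uu$ be general, keeping $f \in C_{c}^{\infty}$. Let $\uu^{\eps}$ be the standard mollification of $\uu$ in $x$, with corresponding $X^{\eps}$ and $S^{\eps}$. It is divergence-free and its norms are no larger than those of $\uu$, so (a)--(c) and \eqref{eqn:Integer} hold for $\uu^{\eps}$ and $S^{\eps}$ with the same $K$. Gronwall's inequality for the trajectories gives
\[
|X^{\eps}_{t,\tau}(x) - X_{t,\tau}(x)| \leq \norm{\uu^{\eps} - \uu}_{L^{1}_{T} L^{\infty}} \exp \big( \norm{\Grad \uu}_{L^{1}_{T} L^{\infty}} \big) \to 0 \qquad \text{as } \eps \to 0.
\]
The functions $S^{\eps}(t,\tau) f$ are supported in a fixed ball, so they converge to $S(t,\tau) f$ in $L^{2}$, uniformly in $(t,\tau)$. They are also bounded in $H^{k}$, and $k > s$. Applying the inequality $\norm{h}_{H^{s}} \leq \norm{h}_{L^{2}}^{1 - s/k} \norm{h}_{H^{k}}^{s/k}$ to their differences shows that they converge in $H^{s}$, again uniformly in $(t,\tau)$. Hence (a)--(c) pass to the limit.

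Finally, given $f \in H^{s}$, choose $f_{j} \in C_{c}^{\infty}$ with $f_{j} \to f$ in $H^{s}$. Then $S(t,\tau) f_{j} \to S(t,\tau) f$ pointwise, and by (a) the convergence holds in $H^{s}$ uniformly in $(t,\tau)$. So (a)--(c) hold for $f$ as well.
\end{proof}

\section{Local existence and uniqueness for the MHD equations}
\label{sec:MHD}

We now prove Theorem~\ref{thm:MHD}. Solutions are understood in the sense of distributions. Let $\PP$ be the Leray projector, that is, the Fourier multiplier $I - \xi \otimes \xi / |\xi|^{2}$, which is the orthogonal projection onto divergence-free fields in each $H^{r}$. For divergence-free $\uu, \BB \in C_{T} H^{s}$, equation \eqref{eqn:MHD-u} holds for some pressure if and only if its image under $\PP$ holds. Thus such a pair solves \eqref{eqn:MHD} with the given data precisely when it solves \eqref{eqn:Transport} and
\begin{equation}
\label{eqn:Stokes}
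\pd_{t} \uu - \nu \Laplace \uu = \PP \, \Div \sigma, \qquad \uu(0) = \uu_{0},
\end{equation}
with $\sigma = \BB \otimes \BB - \uu \otimes \uu$ and $\GG = (\BB \cdot \Grad) \uu$. We first record the usual smoothing estimate for \eqref{eqn:Stokes}.

\begin{lemma}
\label{lem:Stokes}
Let $T \leq 1$ and $r \geq 0$. If $\uu_{0} \in H^{r}$ is divergence-free and $\sigma \in L^{2}_{T} H^{r}$, then \eqref{eqn:Stokes} has a unique solution $\uu \in C_{T} H^{r}$. It is divergence-free, and
\[
\norm{\uu}_{C_{T} H^{r}} + \norm{\uu}_{L^{2}_{T} H^{r+1}} \leq c \big( \norm{\uu_{0}}_{H^{r}} + \norm{\sigma}_{L^{2}_{T} H^{r}} \big).
\]
\end{lemma}

\begin{proof}
For almost every $\xi$ the Fourier transform of \eqref{eqn:Stokes} is a linear ODE, whose forcing is orthogonal to $\xi$ and has modulus at most $|\xi| |\hat{\sigma}|$. Its unique solution satisfies $\xi \cdot \hat{\uu} = 0$ and, by Young's inequality, $\pd_{t} |\hat{\uu}|^{2} + \nu |\xi|^{2} |\hat{\uu}|^{2} \leq \nu^{-1} |\hat{\sigma}|^{2}$. Since $T \leq 1$, it follows that
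\[
\sup_{t \in [0,T]} |\hat{\uu}|^{2} + \jb{\xi}^{2} \int_{0}^{T} |\hat{\uu}|^{2} \, \rd t \leq c \Big( |\hat{\uu}_{0}|^{2} + \int_{0}^{T} |\hat{\sigma}|^{2} \, \rd t \Big).
\]
Integrating against $\jb{\xi}^{2r} \, \rd \xi$ gives the estimate, and dominated convergence gives continuity in $H^{r}$.
\end{proof}

Fix $M \geq 1 + \norm{\uu_{0}}_{H^{s}} + \norm{\BB_{0}}_{H^{s}}$ and $0 < T \leq M^{-2}$. For a pair $F = (\sigma, \GG)$, consisting of a matrix field and a vector field, set
\[
\norm{F}_{r} = \norm{\sigma}_{L^{2}_{T} H^{r}} + \norm{\GG}_{L^{1}_{T} H^{r}}, \qquad Y = \{ F : \norm{F}_{s} \leq M \}.
\]
The set $Y$ is complete in the metric $\norm{F - F'}_{0}$. Indeed, a Cauchy sequence converges in $L^{2}_{T} L^{2} \times L^{1}_{T} L^{2}$, and a subsequence converges in $L^{2}$ for almost every $t$. The $H^{s}$ norm is lower semicontinuous on $L^{2}$, so the limit lies in $Y$ by Fatou's lemma.

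Given $F \in Y$, let $\uu$ be the solution of \eqref{eqn:Stokes} from Lemma~\ref{lem:Stokes}, and then let $\BB$ be the solution of \eqref{eqn:Transport} from Theorem~\ref{thm:Transport}. Define
\[
\Phi(F) = \big( \BB \otimes \BB - \uu \otimes \uu, \ (\BB \cdot \Grad) \uu \big).
\]
Each component of $\Phi(F)$ has better integrability in time than the norm requires, and this supplies a factor of $T^{1/2}$.

\begin{prop}
\label{prop:Contraction}
There is a constant $c_{0} = c_{0}(n,s,\nu) \geq 1$ such that, for all $F, F' \in Y$,
\[
\norm{\Phi(F)}_{s} \leq c_{0} M^{2} T^{1/2}, \qquad \norm{\Phi(F) - \Phi(F')}_{0} \leq c_{0} M T^{1/2} \norm{F - F'}_{0}.
\]
In particular, $\Phi$ has exactly one fixed point in $Y$ if $T \leq (2 c_{0} M)^{-2}$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:Stokes} gives $\norm{\uu}_{L^{1}_{T} H^{s+1}} \leq c M T^{1/2} \leq c$, so the exponential in Theorem~\ref{thm:Transport} is bounded by a constant. The two results together yield
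\begin{equation}
\label{eqn:Bounds}
\norm{\uu}_{C_{T} H^{s}} + \norm{\uu}_{L^{2}_{T} H^{s+1}} + \norm{\BB}_{C_{T} H^{s}} \leq c M.
\end{equation}
By Lemma~\ref{lem:Product}, the two components of $\Phi(F)$ are bounded by $c M^{2}$ in $L^{\infty}_{T} H^{s}$ and $L^{2}_{T} H^{s}$ respectively. H\"older's inequality in time gives the first estimate.

For the second, let $(\uu', \BB')$ correspond to $F' = (\sigma', \GG')$, and write $\ww = \uu - \uu'$, $\bb = \BB - \BB'$ and $d = \norm{F - F'}_{0}$. Lemma~\ref{lem:Stokes} with $r = 0$ gives
\[
\norm{\ww}_{C_{T} L^{2}} + \norm{\ww}_{L^{2}_{T} H^{1}} \leq c d.
\]
Next, $\bb(0) = 0$ and $\pd_{t} \bb + (\uu \cdot \Grad) \bb = \GG - \GG' - (\ww \cdot \Grad) \BB'$. By \eqref{eqn:Energy}, and Lemma~\ref{lem:Product} with $a = 1$,
\[
\norm{\bb}_{C_{T} L^{2}} \leq d + c \int_{0}^{T} \norm{\ww}_{H^{1}} \norm{\Grad \BB'}_{H^{s-1}} \, \rd t \leq d + c M T^{1/2} d \leq c d.
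\]
The two components of $\Phi(F) - \Phi(F')$ are
\[
\bb \otimes \BB + \BB' \otimes \bb - \ww \otimes \uu - \uu' \otimes \ww \qquad \text{and} \qquad (\bb \cdot \Grad) \uu + (\BB' \cdot \Grad) \ww.
\]
In each product we place $\bb$, $\ww$ or $\Grad \ww$ in $L^{2}$, and the other factor in $H^{s} \subset L^{\infty}$. By \eqref{eqn:Bounds}, the two components are then bounded by $c M d$ in $L^{\infty}_{T} L^{2}$ and $L^{2}_{T} L^{2}$ respectively. H\"older's inequality in time gives the second estimate.

If $T \leq (2 c_{0} M)^{-2}$, then $\Phi$ maps $Y$ into itself with Lipschitz constant at most $1/2$, and the contraction mapping theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MHD}]
Take $M = 1 + \norm{\uu_{0}}_{H^{s}} + \norm{\BB_{0}}_{H^{s}}$ and $T = T_{*} = (2 c_{0} M)^{-2}$, and let $(\uu, \BB)$ correspond to the fixed point of $\Phi$. By construction $\uu, \BB \in C_{T} H^{s}$, $\uu \in L^{2}_{T} H^{s+1}$ and $\Div \uu = 0$, and \eqref{eqn:Transport} and \eqref{eqn:Stokes} hold with the required $\sigma$ and $\GG$. For existence it only remains to show that $\Div \BB = 0$.

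Write $\BB = \vv + \bb$ with $\vv = \PP \BB$, so that $\vv, \bb \in C_{T} H^{s}$ and $\bb(0) = 0$. Then, in $L^{2}$,
\[
\pd_{t} \BB = \big[ (\vv \cdot \Grad) \uu - (\uu \cdot \Grad) \vv \big] + (\bb \cdot \Grad) \uu - (\uu \cdot \Grad) \bb.
\]
The bracket has components $\sum_{j} \pd_{j} (v_{j} u_{i} - u_{j} v_{i})$, so it is divergence-free by antisymmetry, and hence orthogonal to $\bb$. The last term is also orthogonal to $\bb$. Therefore
\[
\frac{1}{2} \frac{\rd}{\rd t} \norm{\bb}_{L^{2}}^{2} = \inner{\pd_{t} \BB}{\bb}_{L^{2}} = \inner{(\bb \cdot \Grad) \uu}{\bb}_{L^{2}} \leq \norm{\Grad \uu}_{L^{\infty}} \norm{\bb}_{L^{2}}^{2},
\]
and $\bb = 0$ by Gronwall's inequality.

For uniqueness, let $(\uu, \BB)$ be any solution in $C_{T} H^{s}$, with $T \leq 1$. Then $\sigma = \BB \otimes \BB - \uu \otimes \uu$ lies in $C_{T} H^{s}$, so $\uu \in L^{2}_{T} H^{s+1}$ by Lemma~\ref{lem:Stokes}, and hence $\GG = (\BB \cdot \Grad) \uu$ lies in $L^{1}_{T} H^{s}$. Given two solutions with the same data, enlarge $M$ so that it bounds $\norm{(\sigma, \GG)}_{s}$ for both. Then shrink $T$, which does not increase these norms, until $T \leq (2 c_{0} M)^{-2}$. By uniqueness for the two linear problems, each solution is the one associated with its own pair $(\sigma, \GG)$, so both pairs are fixed points of $\Phi$ in $Y$. By Proposition~\ref{prop:Contraction} the two solutions agree for a short time.

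Finally, let $[0,t_{0}]$ be the largest initial interval on which they agree; it is closed by continuity. If $t_{0} < T_{*}$, the same argument started at time $t_{0}$ would extend it. Hence $t_{0} = T_{*}$.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:MHD} reduces to two linear facts: the heat equation gains one derivative, and transport by a velocity in $L^{1}_{T} H^{s+1}$ preserves an integer order of regularity strictly above $s$. The use of a weaker norm in the contraction reflects a real feature of the equations, since \citet{LYZ2023} showed that the solution map is not uniformly continuous on bounded subsets of $H^{s}$. It would be interesting to find an equally elementary argument for $\uu_{0} \in H^{s-1}$. There even the solution of the heat equation can fail to lie in $L^{1}_{T} H^{s+1}$ \citep{FMRR2017}, so the stretching term would need a different treatment.

\appendix
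\section{Product and interpolation estimates}
\label{app:Sobolev}

Both proofs below are standard. The second is the quadratic form of Peetre's $K$-method \citep[see][]{BL1976}.

\begin{proof}[Proof of Lemma~\ref{lem:Product}]
Since $\jb{\cdot}^{-s} \in L^{2}$, the inequalities of Young and Cauchy--Schwarz give
\begin{equation}
\label{eqn:Young}
\norm{\phi * \psi}_{L^{2}} \leq \norm{\phi}_{L^{2}} \norm{\psi}_{L^{1}} \leq c \norm{\phi}_{L^{2}} \norm{\jb{\cdot}^{s} \psi}_{L^{2}}.
\end{equation}
With $\eta = \xi - \zeta$ we have $|\widehat{fg}(\xi)| \leq \int |\hat{f}(\zeta)| |\hat{g}(\eta)| \, \rd \zeta$. For the two estimates we insert into this integral, respectively,
\[
\jb{\xi}^{s} \leq c \big( \jb{\zeta}^{s} + \jb{\eta}^{s} \big) \qquad \text{and} \qquad 1 \leq \frac{\jb{\zeta}^{a}}{\jb{\eta}^{a}} + \frac{\jb{\eta}^{s-a}}{\jb{\zeta}^{s-a}}.
\]
Now apply \eqref{eqn:Young} to each resulting convolution, taking $\phi$ to be $\jb{\cdot}^{s} |\hat{f}|$, $\jb{\cdot}^{s} |\hat{g}|$, $\jb{\cdot}^{a} |\hat{f}|$ and $\jb{\cdot}^{s-a} |\hat{g}|$ in turn.
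\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Interpolation}]
For $f \in L^{2}$ and $\lambda > 0$, minimising at each frequency shows that
\[
Q_{\lambda}(f) := \inf_{h \in H^{k}} \big( \norm{f - h}_{L^{2}}^{2} + \lambda \norm{h}_{H^{k}}^{2} \big) = \int \frac{\lambda \jb{\xi}^{2k}}{1 + \lambda \jb{\xi}^{2k}} |\hat{f}(\xi)|^{2} \, \rd \xi.
\]
If $S$ is the operator in question, the first expression gives $Q_{\lambda}(Sf) \leq K^{2} Q_{\lambda}(f)$. The second, after the substitution $\mu = \lambda \jb{\xi}^{2k}$, gives
\[
\int_{0}^{\infty} Q_{\lambda}(f) \, \lambda^{-1-s/k} \, \rd \lambda = \norm{f}_{H^{s}}^{2} \int_{0}^{\infty} \frac{\mu^{-s/k}}{1 + \mu} \, \rd \mu.
\]
The last integral is finite because $0 < s < k$, so $\norm{Sf}_{H^{s}} \leq K \norm{f}_{H^{s}}$.
\end{proof}

Although we have not used it, the commutator estimate of \citet[Theorem~1.2]{FMRR2014} also follows from \eqref{eqn:Young}, by their Fourier argument but without dividing frequency space into regions. Let $\Lambda^{s}$ have symbol $|\xi|^{s}$, and let $\uu, \BB \in C_{c}^{\infty}$, the case to which they reduce by density. As $s > 1$, the mean value theorem gives
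\[
\big| |\zeta + \eta|^{s} - |\eta|^{s} \big| \, |\eta| \leq s |\zeta| (|\zeta| + |\eta|)^{s} \leq c |\zeta| \big( \jb{\zeta}^{s} + \jb{\eta}^{s} \big)
\]
for all $\zeta$ and $\eta$. The Fourier transform of $\Lambda^{s} [(\uu \cdot \Grad) \BB] - (\uu \cdot \Grad) \Lambda^{s} \BB$ at $\xi$ is therefore bounded by $c \int ( \jb{\zeta}^{s} + \jb{\eta}^{s} ) |\widehat{\Grad \uu}(\zeta)| |\hat{\BB}(\eta)| \, \rd \zeta$, with $\eta = \xi - \zeta$. By \eqref{eqn:Young} its $L^{2}$ norm is at most $c \norm{\Grad \uu}_{H^{s}} \norm{\BB}_{H^{s}}$.

\end{document}
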